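\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\CO}{\mathcal O}
\newcommand{\CJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ld}{ld}
\renewcommand{\div}{\operatorname{div}}

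\begin{document}

\title[Fujita's very ampleness conjecture for $T$-varieties]{Localization of adjoint bundles and Fujita's very ampleness conjecture for $T$-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that sections of adjoint bundles extend from the fixed components of a torus action, so that very ampleness at Fujita's bound can be tested on the one-skeleton. We prove Fujita's very ampleness conjecture for smooth $T$-varieties of any complexity that have a fixed locus of dimension at most two and at most two weights on each ray.
\end{abstract}

\maketitle

\section{Introduction}

The following conjecture goes back to Fujita \cite{fujita}.

\begin{conjecture}
Let $X$ be a smooth projective variety of dimension $n$ with an ample divisor $H$.
\begin{enumerate}
\item \emph{Freeness:} $K_X+mH$ is globally generated for $m\geq n+1$.
\item \emph{Very ampleness:} $K_X+mH$ is very ample for $m\geq n+2$.
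\end{enumerate}
\end{conjecture}

For freeness, Angehrn and Siu gave a quadratic bound \cite{AS}, Han gave a linear one \cite{han}, and a proof of the conjecture has been announced by OpenAI \cite{openai}. Very ampleness is known for surfaces \cite{reider}, for toric varieties (see \cite{payne}), and for projective bundles over curves \cite{dao}. It is open from dimension three on.

Altmann and Ilten \cite{AI} proved freeness for Gorenstein $T$-varieties of complexity one with rational singularities. Here a \emph{$T$-variety} is a variety with an action of a torus $T$, and its \emph{complexity} is the codimension of a general orbit. They proposed projectivized toric vector bundles as a further test. For these, Laface proved freeness \cite{laface}, and George and Manon obtained both statements for special families \cite{GM}.

We study very ampleness for smooth $T$-varieties with no restriction on the complexity. At a fixed point, group the nonzero weights of the cotangent space by the rays they span. If the weights on a ray with primitive generator $\rho$ are $a_1\rho,\ldots,a_r\rho$, listed with multiplicity and with $a_1\leq\dots\leq a_r$, put
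\[
\delta(a_1,\ldots,a_r)=\sum_{i=1}^{r-2}\left(\frac{a_i}{\gcd(a_i,\ldots,a_r)}-1\right).
\]
Let $\delta(X)$ be the maximum over all fixed points and rays. It vanishes if no ray carries more than two weights. More generally, it vanishes if on each ray every weight except the last two divides all later ones.

\begin{theorem}[Very ampleness]\label{thm:main}
Let $X$ be a smooth projective $T$-variety of dimension $n$ such that each component of $X^T$ has dimension at most two or is toric. For every ample divisor $H$ and every $m\geq n+2+\delta(X)$, the divisor $K_X+mH$ is very ample. In particular, Fujita's very ampleness conjecture holds for $X$ if $\delta(X)=0$.
\end{theorem}

Our other two theorems apply to every torus action. For rational $m>0$, call an ample $\QQ$-divisor $A$ \emph{$m$-positive} if $A^{\dim W}\cdot W\geq m^{\dim W}$ for all subvarieties $W$. The sum of $m$ ample Cartier divisors and a nef divisor is $m$-positive. We prove Theorem \ref{thm:main} for any $m$-positive Cartier divisor in place of $mH$.

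\begin{theorem}[Extension]\label{thm:ext}
Let $X$ be a smooth projective $T$-variety, and let $F$ be a component of $X^T$ of codimension $c$ with normal bundle $N_F$. Let $A$ be an $m$-positive Cartier divisor with $m>c$.
\begin{enumerate}
\item The divisor $\frac cmA|_F-\det N_F$ is nef. Hence $A_F:=A|_F-\det N_F$ is $(m-c)$-positive.
\item The restriction $H^0(X,K_X+A)\to H^0(F,K_F+A_F)$ is surjective.
\end{enumerate}
\end{theorem}

Thus passing to a fixed component lowers the positivity by at most the codimension, which is exactly what Fujita's bounds allow. For ample bundles on manifolds with Picard group $\ZZ$, sections are known to extend from \emph{extremal} fixed components \cite[Lemma 3.6]{BWW}. For other components, no multiple of $H$ depending only on $n$ has this property, even on surfaces \cite[Theorem 6.1]{AI}.

By the \emph{one-skeleton} of $X$ we mean the collection of components of the sets $X^{T'}$, where $T'\subset T$ runs over the subtori of codimension one. As in the Chang--Skjelbred lemma \cite{CS}, it controls the whole variety.

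\begin{theorem}[Localization]\label{thm:loc}
Let $X$ be a smooth projective $T$-variety of dimension $n$ with $\dim T\geq1$, and let $A$ be an $m$-positive Cartier divisor with $m>n+1$. Then $K_X+A$ is very ample if and only if $K_Y+A_Y$ is very ample for every $Y$ in the one-skeleton.
\end{theorem}

We do not settle the conjecture for all $T$-varieties. Remark \ref{rem:open} describes the first case that remains.

The proofs rest on two ideas. The first is to work on one ray at a time. Each ray determines an affine space through the fixed point, on which we construct a homogeneous divisor with controlled singularities. Weighting every coordinate by the Euclidean length of its character then prevents different rays from interfering (Proposition \ref{prop:glue}).

The second idea is to produce log canonical divisors by minimizing an exponential sum over valuations and bases of sections (Proposition \ref{prop:bases}). As far as we know, this is the idea behind \cite{openai}, whose text we have not consulted. A related functional appears in \cite{HL}. We claim no originality for this method or for Corollary \ref{cor:points}. We give full proofs because we need an equivariant version on singular varieties with constant $\dim Z$.

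Background is collected in \S\ref{sec:prelim}, and the minimization is carried out in \S\ref{sec:bases}. The calculations at a fixed point are in \S\ref{sec:local}. We prove the theorems in \S\ref{sec:proofs} and give applications in \S\ref{sec:ex}. The ground field is $\CC$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $X$ is a smooth projective $T$-variety of dimension $n$. The action need not be effective. In \S\S\ref{sec:prelim}--\ref{sec:proofs}, $A$ is an $m$-positive Cartier divisor and $H=A/m$, so that $H$ is $1$-positive. We fix $k_0$ such that $k_0H$ is very ample and $T$-linearized.

All valuations are quasi-monomial or trivial, and $\ld(v)$ denotes the log discrepancy; see \cite{JM}. For a smooth point $x$, let $\Val_x$ be the set of valuations whose center contains $x$. A function $f$ lies in the multiplier ideal $\CJ(D)$ if and only if $v(f)+\ld(v)>v(D)$ for all nontrivial $v$.

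\subsection{Known results}
We use Nadel vanishing, local vanishing, the restriction theorem, the Bertini theorem and the product formula for multiplier ideals, and the semicontinuity of log canonical thresholds, all from \cite[Chapter 9]{laz}. We also need three further results.

\begin{enumerate}
\item[(S)] \emph{Summation} \cite{takagi,JowM}. On a smooth variety, $\CJ((\fa_1+\dots+\fa_q)^\gamma)$ is the sum of the ideals $\CJ(\fa_1^{\gamma_1}\cdots\fa_q^{\gamma_q})$ with $\gamma_i\geq0$ and $\sum\gamma_i=\gamma$.
\item[(E)] \emph{Extension from a center} \cite[Theorem 11.1]{fujino}. Let $\Delta\geq0$ be such that $A-\Delta$ is ample. If $(X,\Delta)$ is log canonical (lc) near an lc center $F$, then every section of $(K_X+A)|_F$ extends to $X$.
\item[(P)] \emph{Positivity in the canonical bundle formula} \cite{kawamata,FG}. Let $\pi\colon P\to C$ be a fibration of a normal projective variety over a smooth curve. Let $\Delta\geq0$ be lc over the generic point of $C$, with $K_{P/C}+\Delta\sim_\QQ\pi^*G$. Then $\deg G\geq0$.
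\end{enumerate}

\subsection{Two lemmas on multiplier ideals}

\begin{lemma}\label{lem:cone}
Give the coordinates of $\bA^r$ positive integer degrees $a_i$, and put $|a|=\sum a_i$. Let $D$ be a homogeneous effective $\QQ$-divisor and $f\neq0$ a homogeneous polynomial. Then $f\in\CJ(D)$ if and only if this holds on $\bA^r\setminus0$ and $\deg f+|a|>\deg D$.
\end{lemma}

\begin{proof}
The map $(\bA^r\setminus0)\times\bA^1\to\bA^r$, $(z,\tau)\mapsto(\tau^{a_i}z_i)$, factors through a smooth atlas of the stack-theoretic weighted blowup. On this atlas, the relative canonical divisor of the blowup is $(|a|-1)\div\tau$. The pullback of $D$ is $D\times\bA^1+(\deg D)\div\tau$, and that of $f$ is $\tau^{\deg f}f$. Now apply the birational transformation rule and the product formula.
\end{proof}

\begin{lemma}\label{lem:fiber}
Let $B$ be smooth and affine, and let $\Delta_0\geq0$ be a $\QQ$-divisor that is klt at $x\in B$. Let $D\geq0$ be a $\QQ$-divisor on $B\times\bA^c$ whose support does not contain $x\times\bA^c$, and let $D_x$ be its restriction to this fiber. After shrinking $B$ around $x$, every $y\in\CJ(D_x)$ is the restriction of an element of $\CJ(D+\Delta_0\times\bA^c)$.
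\end{lemma}

\begin{proof}
We may assume $\dim B>0$ and $y\neq0$. By tie-breaking \cite[Proposition 8.7.1]{kollar}, after shrinking there is an lc divisor $\Delta\geq\Delta_0$ with a single lc place $E$, and $E$ lies over $x$. On a log resolution $B'$, write the pullback of $K_B+\Delta$ as $K_{B'}+E+\Delta'$. Then $(E,\Delta'|_E)$ is sub-klt.

Take a further log resolution $W\to B'\times\bA^c$. Write the pullback of $K_{B\times\bA^c}+D+\Delta\times\bA^c$ as $K_W+\tilde E+\Xi$, where $\tilde E$ is the strict transform of $E\times\bA^c$. Local vanishing gives $H^1(W,\lceil-\Xi\rceil-\tilde E)=0$, so sections of $\lceil-\Xi\rceil|_{\tilde E}$ extend to $W$.

The pair $(\tilde E,\Xi|_{\tilde E}-\div y)$ is crepant to the product of the sub-klt pairs $(E,\Delta'|_E)$ and $(\bA^c,D_x-\div y)$. Hence $y$ is such a section. Its extension lies in $\CJ(D+\Delta_0\times\bA^c)$, because $\Delta_0\leq\Delta$ and this ideal imposes no condition along $\tilde E$.
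\end{proof}

\section{Weighted Bases}\label{sec:bases}

Let $Z\subset X$ be an invariant subvariety. A divisor on $Z$ has \emph{cost at most $t$} if it equals $\frac1k\div s$ for a nonzero semi-invariant $s\in H^0(Z,k'H)$ with $k_0\mid k'$ and $k'\leq kt$. Cost is subadditive and scales with positive rational multiples. A power of $s$ extends to a semi-invariant section on $X$, so such a divisor extends to $X$ at the same cost.

\begin{prop}\label{prop:bases}
Let $\varepsilon>0$.
\begin{enumerate}
\item Let $Z\subset X$ be an invariant subvariety of dimension $r\geq1$, and let $x$ be a fixed point at which $Z$ is smooth. There is a divisor on $Z$ of cost less than $r+\varepsilon$ that is lc at $x$ and has an lc place centered at $x$.
\item Let $x\neq x'$ be points of $X$. After possibly exchanging them, there is an effective $\RR$-divisor $D\sim_\RR tH$ with $t<n+1+\varepsilon$ that is lc at $x$ and has an lc place $v$ centered at $x$. Moreover, $v'(D)\geq\ld(v')$ for some $v'\in\Val_{x'}\setminus\Val_x$.
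\end{enumerate}
\end{prop}

We prove both parts together, with $3\varepsilon$ in place of $\varepsilon$. In part (1) put $x'=x$. In part (2) put $Z=X$ and $r=n$, and ignore the torus. Set $t=r+1+2\varepsilon$ and $V_k=H^0(Z,kH)$, where $k$ always denotes a nonnegative multiple of $k_0$.

\subsection{The functional}
Fix $K>0$. A \emph{basis} $B$ is a union of bases of the $V_k$ with $k\leq K$, and $\deg b=k$ for $b\in V_k$. For $N\geq1$ and $\beta\geq0$ put
\[
\Phi(v,B,\beta)=N\big(\ld(v)+t\beta\big)+\log\sum_{b\in B}e^{-\beta\deg b-v(b)}.
\]
Let $\phi_x(N)$ be the infimum over $v\in\Val_x$, $B$ and $\beta$. The sum is at least $1$ because of $V_0$. Testing with the trivial valuation and $\beta=1/N$ gives
\begin{equation}\label{eq:phi}
0\leq\phi_x(N)\leq(r+1)\log N+C,
\end{equation}
with $C$ independent of $K$ and $x$.

The infimum is attained, also when $B$ is fixed. Indeed, retract $v$ to a monomial valuation on a log resolution of $\sum\div b$ over the smooth locus of $Z$. This preserves each $v(b)$, does not increase $\ld(v)$, and stays in $\Val_x$. The bases form a variety, so generic simultaneous resolution and Noetherian induction leave finitely many numerical types of resolutions. The vectors $(\ld(v),(v(b))_b)$ therefore range over finitely many polyhedral cones, and $\Phi$ is a proper function of such a vector and $\beta$.

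For fixed $v$ and $\beta$, the optimal bases are those \emph{adapted} to $v$, meaning that each subspace $\{s\in V_k\mid v(s)\geq\lambda\}$ is spanned by basis elements. For a minimizer, let $p$ be the probability distribution on $B$ with $p_b$ proportional to $e^{-\beta\deg b-v(b)}$.

\subsection{Choice of constants}
Put $\sigma=t/(r+1+\varepsilon)>1$ and choose $\eta>0$ with $(1-\eta)\sigma>1$.

A subvariety $W\subset Z$ of dimension $d\geq1$ has degree at least $k_0^d$ under $k_0H$. Projecting it birationally to a hypersurface shows that the image of $V_{jk_0}$ on $W$ has dimension at least
\[
\binom{j+d+1}{d+1}-\binom{j+d+1-k_0^d}{d+1}\qquad(j\geq k_0^d).
\]
Hence there is a multiple $l$ of $k_0$ such that, for all $W$,
\begin{equation}\label{eq:hilb}
\dim\big(V_{l-rk_0}|_W\big)\geq(1-\eta)^dl^d/d!.
\end{equation}
Choose $N_0\geq1$ with $(1-\eta)(\sigma N-l)>N+\frac12$ for all $N\geq N_0$. Then choose $N_1$ with
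\[
(r+1+\varepsilon)\log(N_1/N_0)>(r+1)\log N_1+C.
\]

Every basis of $V_k$ has an element with $v(b)=0$. So for $N\leq N_1$, a minimizer satisfies $\sum_{k\leq K}e^{-\beta k}\leq e^CN_1^{r+1}$. Thus $\beta\geq\beta_0>0$ for large $K$, with $\beta_0$ independent of $K$ and $N$. It follows that
\[
\Theta:=p(\deg b\leq K/2)\cdot l\sum_{1\leq j\leq K/2l}e^{-jl\beta}
\]
differs from $l/(e^{l\beta}-1)\geq1/\beta-l/2$ by an amount tending uniformly to zero as $K\to\infty$. Fix $K$ so that always $\Theta\geq1/\beta-l$.

The function $\phi_x$ is concave. Where it is differentiable, its derivative equals $\ld(v)+t\beta$ for every minimizer. Let $\phi=\max(\phi_x,\phi_{x'})$. By \eqref{eq:phi} and the choice of $N_1$, there is $N\in(N_0,N_1)$ at which all three functions are differentiable and $N\phi'(N)\leq r+1+\varepsilon$. Fix this $N$, and label the points so that $\phi_x(N)\geq\phi_{x'}(N)$. Then $\phi_x'(N)=\phi'(N)$. So every minimizer at $x$ has $1/\beta\geq\sigma N$, and therefore
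\begin{equation}\label{eq:theta}
(1-\eta)\Theta>N+\tfrac12.
\end{equation}

\subsection{The center of a minimizer}

\begin{lemma}\label{lem:closed}
Fix rational numbers $\alpha>0$ and $a_{k,i}\geq0$. Consider pairs consisting of a smooth point $z\in Z$ and complete flags $(V_{k,i})_i$ in the $V_k$, $k\leq K$. The following condition on such pairs is closed: some $v\in\Val_z$ has $\ld(v)\leq\alpha$ and $v\geq a_{k,i}$ on each $V_{k,i}$.
\end{lemma}

\begin{proof}
We may assume that some $a_{k,i}$ is positive. Let $\mathfrak b_{k,i}$ be the base ideal of $V_{k,i}$. Put $\fa=\sum_{a_{k,i}>0}\mathfrak b_{k,i}^{q/a_{k,i}}$ with $q$ sufficiently divisible. The condition says $\lct_z(\fa)\leq\alpha/q$, which is closed by semicontinuity.
\end{proof}

\begin{lemma}\label{lem:point}
Every minimizer $v$ at $x$ has center $\{x\}$.
\end{lemma}

\begin{proof}
Suppose the center $W$ has dimension $d\geq1$. Following \cite{AS}, we improve $v$ at a general point of $W$ and then specialize to $x$.

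On some log resolution, $v$ is monomial with positive weights along a stratum $\Sigma$ dominating $W$. Take a general point of $\Sigma$, with image $z\in W$. Choose local coordinates $(u,y,u')$ there, such that $u$ defines the divisors through $\Sigma$, and $y_1,\ldots,y_d$ are pulled back from $Z$ and restrict to coordinates on $W$. Order monomials first by $v$, then by degree in $y$, then lexicographically. Let $\nu(s)$ be the exponent of the least monomial of a section $s$, and let $\nu_y(s)\in\NN^d$ be its $y$-part. Choose $B$ so that $\nu$ takes distinct values on the basis of each $V_k$. This basis is adapted to $v$. We claim that
\begin{equation}\label{eq:mean}
\sum p_b|\nu_y(b)|>Nd,
\end{equation}
where $|\cdot|$ is the sum of the entries.

Fix the exponents of $u$ and $u'$, and let $\Gamma_k\subset\NN^d$ be the set of corresponding values of $\nu_y$ on $V_k$. A section that does not vanish on $W$ has least monomial involving only $y$. Let $G$ be the set of exponents of such sections in $V_{l-rk_0}$. Its size is the left side of \eqref{eq:hilb}. The exponents of such sections in $V_{rk_0}$ include $\{0,1\}^d$, since $k_0H$ is very ample. Hence
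\[
\Gamma_{k+l}\supset\Gamma_k+G+\{0,1\}^d.
\]
Put $h_k=(d!\,\#\Gamma_k)^{1/d}$. If $\Gamma_k\neq\emptyset$, the Brunn--Minkowski inequality for $\Gamma_k+[0,1]^d$ and $G+[0,1]^d$ gives $h_{k+l}\geq h_k+(1-\eta)l$. So in all cases $\mu_k=h_k^{d+1}/(d+1)!$ satisfies $\mu_{k+l}\geq\mu_k+(1-\eta)l\,\#\Gamma_k$.

Among subsets of the positive orthant of given volume, a standard simplex minimizes the integral of $|\cdot|$. Applied to $\Gamma_k+[0,1]^d$, this yields
\[
\sum_{\gamma\in\Gamma_k}\Big(|\gamma|+\frac d2\Big)\geq d\mu_k\geq d(1-\eta)l\sum_{j\geq1}\#\Gamma_{k-jl}.
\]
Multiply by $e^{-\beta k-v}$, where the value of $v$ depends only on the fixed exponents. Sum over $k\leq K$ and over those exponents, and normalize. We get $\sum p_b|\nu_y(b)|+d/2\geq d(1-\eta)\Theta$. Now \eqref{eq:theta} gives \eqref{eq:mean}.

Let $v_\theta\in\Val_z$ be the monomial valuation that also gives each $y_i$ the weight $\theta>0$. For small $\theta$ we have $v_\theta(b)=v(b)+\theta|\nu_y(b)|$ and $\ld(v_\theta)=\ld(v)+\theta d$. So $\Phi(v_\theta,B,\beta)<\phi_x(N)$.

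This strict inequality survives rounding $\ld(v_\theta)$ up and the $v_\theta(b)$ down to nearby rational numbers. By countability, the same rational numbers serve for a Zariski dense set of $z\in W$. By Lemma \ref{lem:closed} and the properness of flag varieties, they also serve for $x$. This contradicts the definition of $\phi_x(N)$.
\end{proof}

\subsection{The divisor}
The first step of the next proof follows \cite[Lemma 3.12]{XZ}.

\begin{lemma}\label{lem:lc}
For a minimizer $(v,B,\beta)$ at $x$, the divisor $D=\frac1N\sum p_b\div b$ is lc at $x$. It satisfies $v(D)=\ld(v)$ and $D\sim_\RR tH$.
\end{lemma}

\begin{proof}
Let $w\in\Val_x$ be nontrivial. Take rational numbers $0\leq a_b\leq v(b)+w(b)$, not all zero. Let $\fa$ be the ideal generated near $x$ by the $b^{q/a_b}$ with $a_b>0$, for $q$ sufficiently divisible. Put $\gamma=(\ld(v)+\ld(w))/q$.

By (S), $\CJ(\fa^\gamma)$ is a sum of ideals $\CJ(\Delta)$ with $v(\Delta)+w(\Delta)\geq\ld(v)+\ld(w)$. No such $\Delta$ is klt at $x$, so $\lct_x(\fa)\leq\gamma$. Hence some $w'\in\Val_x$ has $\ld(w')\leq\ld(v)+\ld(w)$ and $w'(b)\geq a_b$ for all $b$. Applying this to $\theta w$ gives
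\[
\phi_x(N)\leq N\big(\ld(v)+\theta\ld(w)+t\beta\big)+\log\sum e^{-\beta\deg b-v(b)-\theta w(b)}
\]
for $\theta\geq0$, with equality at $\theta=0$. Differentiating gives $w(D)\leq\ld(w)$. The other two assertions follow by differentiating $\Phi$ with respect to the scale of $v$ and with respect to $\beta>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bases}]
(1) Apply Lemma \ref{lem:closed} at $x$ to all rational roundings of the numbers attached to a minimizer. The intersection of the resulting sets of flags is nonempty, closed and $T$-stable, so it has a fixed point. Thus there is a minimizer with a semi-invariant basis, and its valuation $v$ induces $T$-stable filtrations on the $V_k$.

Choose a semi-invariant $b_0\in V_l$ with $b_0(x)\neq0$. Multiplication by $b_0$ preserves $v$. We may therefore choose an adapted semi-invariant basis $B$ such that $b_0b\in B$ whenever $b\in B$ and $\deg b+l\leq K$. Then
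\[
\sum_{j\geq1}p(b\in b_0^jB)\geq\Theta/l>N/l.
\]
So $D-\frac1l\div b_0\sim_\RR(t-1)H$ is a nonnegative combination of divisors of semi-invariant sections. It agrees with $D$ near $x$. By Lemmas \ref{lem:point} and \ref{lem:lc}, it is lc at $x$ with an lc place over $x$. On a log resolution these are rational linear conditions on the coefficients, so we may pass to nearby rational coefficients.

(2) Take minimizers $(v,\beta)$ at $x$ and $(v',\beta')$ at $x'$. Two filtrations always have a common adapted basis, a fact used similarly in \cite{AZ}. Let $B$ be adapted to both, and form $p$ and $D$ from $(v,B,\beta)$. By Jensen's inequality and Lemma \ref{lem:lc},
\begin{align*}
0\geq\phi_{x'}(N)-\phi_x(N)&=N\big(\ld(v')-\ld(v)+t(\beta'-\beta)\big)\\
&\qquad+\log\sum p_be^{(\beta-\beta')\deg b+v(b)-v'(b)}\\
&\geq N\big(\ld(v')-v'(D)\big).
\end{align*}
If $v'$ were in $\Val_x$, it would be a minimizer at $x$ whose center contains $x'$. This contradicts Lemma \ref{lem:point}.
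\end{proof}

\begin{cor}\label{cor:points}
If $m>n+1$, then $|K_X+A|$ defines an injective morphism.
\end{cor}

\begin{proof}
In Proposition \ref{prop:bases}(2), let $\mathfrak q$ be the ideal of the union of the centers of $v$ and $v'$. Choose $C$ with $Cv(\mathfrak q)\geq\ld(v)$ and $Cv'(\mathfrak q)\geq\ld(v')$. For $0<\theta<1$, the zero set of $\CJ(\theta D\cdot\mathfrak q^{C(1-\theta)})$ contains $x'$ and has $x$ as an isolated point. For small $\varepsilon$ and $\theta$ near $1$, Nadel vanishing gives a section vanishing at $x'$ but not at $x$. The same argument with part (1) and the trivial torus shows that there are no base points.
\end{proof}

\section{Local Calculations}\label{sec:local}

Fix $x\in X^T$, lying on the component $F$. Choose a semi-invariant section of $k_0H$ that is nonzero at $x$. On the invariant affine open set $U$ where it is nonzero, we use it to identify sections with functions. Choose semi-invariant $z_1,\ldots,z_n\in\CO(U)$ that are local coordinates at $x$, with weights $w_i$. All monomials in the Taylor series of a semi-invariant function have the same weight.

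Put $I_0=\{i\mid w_i=0\}$. For a ray $\rho$ spanned by some $w_i$, put $I_\rho=\{i\mid0\neq w_i\in\rho\}$. Let $U_\rho$ be the component through $x$ of $\{z_i=0\text{ for }i\notin I_\rho\}$. A semi-invariant function on $U_\rho$ has a finite Taylor series, so $U_\rho$ is the affine space with coordinates $z_i$, $i\in I_\rho$.

\subsection{A single ray}
In this subsection, $\bA^r$ is $U_\rho$ or one of its coordinate subspaces. We renumber its coordinates so that their degrees are $a_1\leq\dots\leq a_r$, and we put $g=\gcd(a_1,\ldots,a_r)$. A homogeneous divisor on $\bA^r$ has cost at most $t$ if it is the restriction of such a divisor on the closure $Z$.

\begin{lemma}\label{lem:basic}
Let $\varepsilon>0$.
\begin{enumerate}
\item Let $0\neq q\in\bA^r$ and $e=\gcd\{a_i\mid z_i(q)\neq0\}$. For rational $u>0$, some divisor of degree $u$ and cost at most $u/e$ avoids $q$.
\item Let $D\geq0$ be homogeneous and $u>0$ rational. Some divisor $G$ of degree $u$ and cost at most $u/g$ satisfies $\CJ(\theta(D+G))=\CJ(\theta D)$ on $\bA^r\setminus0$ for all $0<\theta<1$.
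\item Some lc divisor has degree $|a|$ and cost less than $r+\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C\subset Z$ be the closure of the orbit of $q$. Its normalization is $\PP^1$, with a coordinate $\zeta$ of degree $e$. Take a semi-invariant section of $k_0H$ that is nonzero at $\zeta=\infty$. It restricts to a multiple of $\zeta^{k_0H\cdot C}$, so its degree is at least $k_0e$. Rescale its divisor.

(2) By (1) and Noetherianity, for sufficiently divisible $k$ the sections of $(ku/g)H$ of degree $ku$ have no common zero on $\bA^r\setminus0$. Take $\frac1k$ times a general member and use the Bertini theorem.

(3) Take $D$ from Proposition \ref{prop:bases}(1). It is lc at the origin, hence on $\bA^r$ by homogeneity. By Lemma \ref{lem:cone}, $\deg D\leq|a|$. If the inequality were strict, take $G$ as in (2) of degree $|a|-\deg D$. Then $D+G$ would be lc by Lemma \ref{lem:cone}. This is impossible, since $G$ contains the origin, which is an lc center of $D$.
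\end{proof}

\begin{definition}
A homogeneous divisor $D$ is \emph{admissible for $z_j$} if $\deg D=|a|+a_j$ and, for each $0<\theta<1$, the ideal $\CJ(\theta D)$ contains a homogeneous polynomial congruent to $z_j$ modulo $\fm_0^2$.
\end{definition}

\begin{lemma}\label{lem:two}
Suppose $r=2$ and $a_1\nmid a_2$. For each $j$ and each rational $t>3$, there is a divisor of cost at most $t$ that is admissible for $z_j$.
\end{lemma}

\begin{proof}
Dividing by $g$, we may assume that the degrees are coprime integers $2\leq a<b$. Put $u=a+b+a_j$. The homogeneous prime divisors are the two axes and the curves $z_1^b=\lambda z_2^a$ of degree $ab$. They are smooth and disjoint away from the origin. By Lemma \ref{lem:cone}, it suffices to find a divisor of degree $u$ with coefficient at most $2$ along $\{z_j=0\}$ and at most $1$ along all others.

We may treat each prime divisor $\Gamma$ separately. Indeed, one divisor violates only finitely many of the conditions. Take the linear system spanned by common multiples of it and of divisors satisfying those conditions, after equalizing costs with the trivializing section. A general member, rescaled, satisfies all conditions.

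Lemma \ref{lem:basic}(1) gives divisors $D_a$ and $D_b$ of cost at most $1$ and of degrees $a$ and $b$, not containing $\{z_2=0\}$ and $\{z_1=0\}$ respectively. For $\Gamma=\{z_1=0\}$ use $\frac ubD_b$. For $\Gamma=\{z_2=0\}$ use $D_a+D_b+D_{a_j}$, noting that $D_b$ has coefficient at most $1$ along $\Gamma$. For the other $\Gamma$ there is nothing to prove if $u\leq ab$, which holds when $a\geq3$.

So let $a=2$ and $\deg\Gamma=2b$. It suffices to find a divisor of cost at most $t$ and degree at least $2b+2$ with coefficient at most $1$ along $\Gamma$. To a divisor with coefficient $p$ along $\Gamma$ and degree $2bp+h$, attach the point $(p,h)\in\RR_{\geq0}^2$. Let $\Box$ be the closure of the set of points attached to divisors of cost at most $1$. This is a Newton--Okounkov body of $H|_Z$, since the graded pieces of $\CO(\Gamma)$ have dimension at most one. Thus $\Box$ is convex and has area $\frac12H^2\cdot Z\geq\frac12$. It contains $(0,1)$ by Lemma \ref{lem:basic}(1).

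If the required divisor does not exist, then $t\Box$ misses the open convex set $\{p<1,\ 2bp+h>2b+2\}$. So there is a nonzero linear form
\[
\lambda=\beta(2bp+h)-\gamma p=\alpha p+\beta h,\qquad\beta,\gamma\geq0,
\]
with $\lambda\leq(\alpha+2\beta)/t$ on $\Box$. Evaluating at $(0,1)$ shows that $\beta>0$ and $\alpha+2\beta>0$. Normalize so that $\alpha+2\beta=t$. Then $\beta\leq1$, so $\alpha>1$.

The point attached to $D_b$ has $p\leq\frac12$. There $\lambda\geq\beta b-\gamma/2=\alpha/2$, so $\alpha\leq2$. Finally, $\Box$ lies in a triangle of area $1/(2\alpha\beta)$, so $\alpha\beta\leq1$. Hence $t\leq\alpha+2/\alpha\leq3$, a contradiction.
\end{proof}

\begin{prop}\label{prop:ray}
For each $j$ and $\varepsilon>0$, there is a divisor admissible for $z_j$ of cost less than $r+1+\delta(a_1,\ldots,a_r)+\varepsilon$.
\end{prop}

\begin{proof}
We use induction on $r$. By Lemma \ref{lem:two}, we may assume that $r\geq3$ or $a_1=g$. Then
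\[
\delta(a_1,\ldots,a_r)=a_1/g-1+\delta(a_2,\ldots,a_r).
\]
If $a_j=a_1$, let $D$ be given by Lemma \ref{lem:basic}(3). Otherwise, let $D$ be an extension of the admissible divisor on $\{z_1=0\}$ given by induction. In both cases $D$ has degree $|a|+a_j-a_1$ and cost less than $r+\delta(a_2,\ldots,a_r)+\varepsilon$.

For $\theta<1$, the ideal $\CJ(\theta D)$ contains a homogeneous $y\equiv z_j$ modulo $\fm_0^2$. In the first case this ideal is trivial. In the second case we use the restriction theorem, noting that a multiple of $z_1$ of degree $a_j\neq a_1$ lies in $\fm_0^2$. Now add $G$ of degree $a_1$ from Lemma \ref{lem:basic}(2). By Lemma \ref{lem:cone}, $y\in\CJ(\theta(D+G))$.
\end{proof}

\subsection{Combining the rays}
There are positive integers $\omega_i$ for $i\notin I_0$, and real linear forms $\ell_\rho$ on the character lattice, such that
\[
\ell_\rho(w_i)=\omega_i\quad(i\in I_\rho),\qquad\ell_\rho(w_i)<\omega_i\quad(i\notin I_\rho\cup I_0).
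\]
To see this, fix a Euclidean norm. Take $\omega_i=\|w_i\|$, and let $\ell_\rho$ be the scalar product with the unit vector on $\rho$. Then rescale each $\ell_\rho$ slightly to make the $\omega_i$ rational, and clear denominators.

Put $\omega_i=0$ for $i\in I_0$. Let $\omega$ be the monomial valuation with weights $\omega_i$. Its center is $F$, and $\ld(\omega)=\sum\omega_i$. The initial form $\ini(f)$ of a function is a function on $(F\cap U)\times\bA^c$ near $x\times\bA^c$. We identify this fiber with $\prod_\rho U_\rho$.

A monomial of weight $\mu$ has $\omega$-degree at least $\ell_\rho(\mu)$, with equality exactly when it involves only variables from $I_\rho\cup I_0$. So a semi-invariant $f$ of weight $\mu\in\rho$ satisfies
\begin{equation}\label{eq:initial}
\omega(f)\geq\ell_\rho(\mu),\qquad\text{and}\qquad\ini(f)|_{x\times\bA^c}=f|_{U_\rho}\ \text{ if }f|_{U_\rho}\neq0.
\end{equation}

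\begin{prop}\label{prop:glue}
Let $D_\rho$ on $U_\rho$ and $D_0$ on $F$ be divisors of finite cost, and let $D$ be the sum of semi-invariant extensions of them to $X$. Let $\theta>0$ be rational, with $\theta D_0$ klt at $x$. Let $y=\prod y_\rho$, where $y_\rho\in\CJ(\theta D_\rho)$ is nonzero and homogeneous. Then there is $f\in\CJ(\theta D)_x$ with $\ini(f)|_{x\times\bA^c}=y$.
\end{prop}

\begin{proof}
By \eqref{eq:initial}, the extensions of the $D_\rho$ have an initial divisor whose restriction to $x\times\bA^c$ is the sum of the pullbacks of the $D_\rho$. The extension of $D_0$ has initial divisor $D_0\times\bA^c$. By the product formula and Lemma \ref{lem:fiber}, $y$ is the restriction of some $y'\in\CJ(\theta\ini D)$. We may take $y'$ homogeneous for $\omega$, of degree $k$.

Shrink $U$, no longer invariantly, so that $z\colon U\to\bA^n$ is \'etale and the $z_i$ with $i\notin I_0$ cut out $F$. Let $\mathcal U$ be the base change of $U$ along $(z,\tau)\mapsto(\tau^{\omega_i}z_i)$. It is smooth and affine, with graded coordinate ring $\bigoplus_{k\in\ZZ}\{f\mid\omega(f)\geq k\}\tau^{-k}$. Its fiber $\tau=0$ is $(F\cap U)\times\bA^c$, and the complement of this fiber is $U\times\CC^*$.

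The closure $\mathcal D$ of $D\times\CC^*$ restricts to $\ini D$ on $\tau=0$. By the restriction theorem, $y'$ lifts to an element $f\tau^{-k}$ of the graded ideal $\CJ(\theta\mathcal D)$. Then $\ini(f)=y'$. Restricting to $U\times\CC^*$ shows that $f\in\CJ(\theta D)$.
\end{proof}

\section{Extension and Very Ampleness}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
We may assume $c>0$. The weights $w_i$ are constant along $F$, as is the character by which $T$ acts on the fibers of $k_0H$. Put $t_\rho=\#I_\rho+\varepsilon$ with $\varepsilon>0$ small and rational. For sufficiently divisible $k$, let $V_\rho\subset H^0(X,kt_\rho H)$ consist of the sections whose local functions have weight $k\sum_{i\in I_\rho}w_i$. This space does not depend on $x\in F$.

We first prove (2). For a given $x$, Lemma \ref{lem:basic}(3) provides $k$ and sections $s_\rho\in V_\rho$ such that $\frac1k\div s_\rho$ restricts to an lc divisor on $U_\rho$. Apply Proposition \ref{prop:glue} with $y=1$, $D_0=0$ and all $\theta<1$. It shows that $\Delta=\frac1k\sum\div s_\rho$ is lc near $x$. By Noetherianity and the Bertini theorem, for sufficiently divisible $k$ and general $s_\rho$ the divisor $\Delta$ is lc near all of $F$.

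By \eqref{eq:initial}, $\omega(\Delta)\geq\sum\omega_i=\ld(\omega)$. Hence $F$ is an lc center of $\Delta$. Since $\sum t_\rho<m$, statement (E) gives (2).

For (1), fix $\rho$, with degrees $a_1,\ldots,a_r$ rescaled to have greatest common divisor $1$. Let $N_\rho$ be the corresponding summand of $N_F$. Apply \cite{BB} to the fixed locus of the subtorus $\ker\rho$. It shows that the spaces $U_\rho$ are the fibers of an equivariantly locally trivial bundle over $F$. On this bundle, $H$ is pulled back from $F$.

Let $C$ be the normalization of a curve in $F$, and choose $s_\rho$ as above for a point $x$ of that curve. Pull the bundle back to $C$. Compactify it to a bundle $\pi\colon P\to C$ with fiber $\PP(a_1,\ldots,a_r,1)$ and divisor at infinity $P_\infty$. Let $D$ be the closure of the pullback of $\frac1k\div s_\rho$. Then
\[
K_{P/C}\sim-(|a|+1)P_\infty-\pi^*\det N_\rho,\qquad D\sim_\QQ|a|P_\infty+t_\rho\pi^*H.
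\]
Thus $K_{P/C}+D+P_\infty\sim_\QQ\pi^*(t_\rho H-\det N_\rho)$.

By semicontinuity, $D$ restricts to an lc divisor $D'$ on a general affine fiber. The cone over $D+P_\infty$ in the corresponding projective fiber is $D'\times\bA^1+\bA^r\times0$, which is lc. By (P), $(t_\rho H-\det N_\rho)\cdot C\geq0$. Let $\varepsilon\to0$ and sum over $\rho$. We find that $cH|_F-\det N_F$ is nef. So $A_F$ is the sum of $(m-c)H|_F$ and a nef divisor.
\end{proof}

Now suppose $m>n+1$. By Corollary \ref{cor:points}, $|K_X+A|$ defines an injective morphism $\varphi$. The locus where $d\varphi$ is not injective is closed and invariant, so it contains a fixed point if it is nonempty. At a fixed point, the kernel of $d\varphi$ is $T$-stable. Hence \emph{$K_X+A$ is very ample if $d\varphi(\xi)\neq0$ for every eigenvector $\xi$ in the tangent space at a fixed point.}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
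Necessity is clear, since $K_Y+A_Y=(K_X+A)|_Y$. Conversely, an eigenvector $\xi$ is fixed by a subtorus $T'$ of codimension one. It is therefore tangent to a component $Y$ of $X^{T'}$. By Theorem \ref{thm:ext} for $T'$, the restriction $\varphi|_Y$ is given by the complete linear system $|K_Y+A_Y|$. So $d\varphi(\xi)\neq0$.
\end{proof}

The next statement needs no assumption on the fixed locus.

\begin{prop}\label{prop:normal}
If $m>n+1+\delta(X)$, then $d\varphi(\xi)\neq0$ for every eigenvector $\xi$ of nonzero weight at a fixed point.
\end{prop}

\begin{proof}
Use the notation of \S\ref{sec:local}, and choose $j$ with $\xi(z_j)\neq0$. On the ray containing $w_j$, take $D_\rho$ admissible for $z_j$ from Proposition \ref{prop:ray}. On the other rays, take $D_\rho$ from Lemma \ref{lem:basic}(3). If $\dim F>0$, take $D_0$ on $F$ from Proposition \ref{prop:bases}(1), with a divisorial lc place $v_0$ centered at $x$. Otherwise put $D_0=0$ and let $v_0$ be trivial. The costs add up to $n+1+\delta(X)$ or less, apart from an arbitrarily small error. So we may assume that the sum $D$ of the extensions has cost less than $m$.

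Expand functions as $\sum c_\alpha z^\alpha$ in the variables outside $I_0$, with coefficients $c_\alpha\in\widehat\CO_{F,x}$. For small $\kappa>0$ define
\[
v\Big(\sum c_\alpha z^\alpha\Big)=\min_\alpha\big(\kappa v_0(c_\alpha)+\omega(z^\alpha)\big).
\]
This valuation is centered at $x$, and $\ld(v)=\kappa\ld(v_0)+\sum\omega_i$. The extension of $D_0$ has value $\kappa\ld(v_0)$. By \eqref{eq:initial}, the other summands of $D$ have total value at least $\sum\omega_i+\omega_j$. Thus $v(D)\geq\ld(v)+\omega_j$.

Choose $C$ with $Cv(\fm_x)\geq\ld(v)+\omega_j$. For rational $0<\theta<1$, put $\CJ'=\CJ(\theta D\cdot\fm_x^{C(1-\theta)})$. Every element of $\CJ'_x$ has value greater than $\omega_j$. The quotient $\CJ(\theta D)/\CJ'$ is supported at $x$. For $\theta$ near $1$, Nadel vanishing gives $H^1(X,\CO(K_X+A)\otimes\CJ')=0$. Hence every $f\in\CJ(\theta D)_x$ agrees modulo $\CJ'_x$ with a global section $s$ of $K_X+A$, in a fixed local trivialization.

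Take $f$ from Proposition \ref{prop:glue}, with $y\equiv z_j$ modulo $\fm_0^2$. Then $f(x)=0$, and $z_j$ is the only linear term of $f$ of weight $w_j$. Since $v(s-f)>\omega_j$, the same is true of $s$. So $s(x)=0$ and $\xi(s)=\xi(z_j)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ be $m$-positive with $m\geq n+2+\delta(X)$. By Proposition \ref{prop:normal}, only vectors tangent to a fixed component $F$ remain. By Theorem \ref{thm:ext}, it suffices to show that $K_F+A_F$ is very ample, and we know that $A_F$ is $(d+2)$-positive for $d=\dim F$.

For $d\leq1$ this follows from Riemann--Roch. For $d=2$ we have $A_F^2\geq16$ and $A_F\cdot C\geq4$ for all curves $C$, so Reider's theorem \cite{reider} applies. In any dimension, the cone theorem shows that $K_F+\frac{d+1}{d+2}A_F$ is nef, so $K_F+A_F$ is ample. If $F$ is toric, it is therefore very ample.
\end{proof}

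\section{Applications and Examples}\label{sec:ex}

\begin{cor}\label{cor:classes}
Fujita's very ampleness conjecture holds for the following smooth projective varieties.
\begin{enumerate}
\item $T$-varieties whose one-skeleton consists of toric varieties and varieties of dimension at most two. These include all $T$-varieties of complexity one.
\item Projectivizations of equivariant vector bundles over a smooth projective $T$-variety with finitely many orbits of dimension at most one, such as a toric variety or a flag variety.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Theorem \ref{thm:ext}, $A_Y$ is $(\dim Y+2)$-positive for each $Y$ in the one-skeleton. Conclude by Theorem \ref{thm:loc} and the last paragraph of \S\ref{sec:proofs}. For an effective action of complexity $k$, a subtorus $T'$ of codimension one acts faithfully on the normal spaces of $X^{T'}$. Hence $\dim Y\leq k+1$.

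(2) A component of the $T'$-fixed locus of the base is a point or $\PP^1$. Over it, the fixed components are projectivizations of eigenbundles. These bundles split, so the components are toric and (1) applies.
\end{proof}

The same argument gives a reduction in any complexity. Suppose that $K_Y+(\dim Y+2)H+P$ is very ample whenever $Y$ is smooth and projective of dimension at most $k+1$, $H$ is ample, and $P$ is nef. Then the same holds for smooth projective $T$-varieties of complexity $k$ in all dimensions.

\begin{example}
Let $S_1,\ldots,S_k$ be smooth projective $\CC^*$-surfaces with finitely many fixed points. Let $X$ be the blowup of $\prod S_i$ in any set of fixed points, with its action of complexity $k$. At a fixed point of the product, the weights have the form $a_ie_i$ and $b_ie_i$. At the point of the exceptional divisor given by the first coordinate direction, they become
\[
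a_1e_1,\quad(b_1-a_1)e_1,\quad a_ie_i-a_1e_1,\quad b_ie_i-a_1e_1\qquad(i\geq2).
\]
No ray carries more than two of them, and $\dim X^T\leq1$. So the conjecture holds for $X$, however large the $a_i$ and $b_i$ are. The invariant curves of such varieties can have arbitrarily high multiplicity.
\end{example}

\begin{example}
The constants are optimal. For a fixed linear subspace $F\subset\PP^n$ of codimension $c$, we have $\det N_F=\CO(c)$. If $F$ is a point, the extension statement fails for $A=\CO(n)$. Connectedness of the group also matters. For the involution of a double plane branched in degree $2k$, the fixed curve has normal bundle $kH$, where $H$ is the pullback of a line. So $H-\det N_F$ is not nef for $k\geq2$.
\end{example}

\begin{remark}\label{rem:open}
In complexity two, $\dim X^T\leq2$ and each ray carries at most three weights. Theorem \ref{thm:main} therefore always applies. It proves the conjecture unless some ray carries three weights of which the smallest does not divide both others. In that case we obtain only the bound $n+2+\delta(X)$. For a $\CC^*$-threefold whose only such triple is $(2,3,5)$, this gives $K_X+6H$, while the conjecture predicts $K_X+5H$.
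\end{remark}

\end{document}
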